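\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\bA}{\bar{\mathscr{A}}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
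\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\fp}{^{\mathrm{fp}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bunit}{\bar{\mathbf{1}}}
\newcommand{\yon}{\mathrm{h}}
\newcommand{\byon}{\bar{\mathrm{h}}}
\newcommand{\stars}{\begin{center}*\ *\ *\end{center}}

\begin{document}

\title{Homological residue fields: Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balmer, Krause and Stevenson that every local `big' tensor-triangulated category has a homological residue field. We obtain that field by localizing at a maximal multiplicative set of non-zero morphisms to the unit.
\end{abstract}

\maketitle

\tableofcontents

%------------------------------------------------------------------------------
\section*{Foreword}
%------------------------------------------------------------------------------

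A local tensor-triangulated category maps to an abelian category which plays the part of its residue field. This is the main theorem of Balmer, Krause and Stevenson~\cite{BKS19}, and the homological spectrum grew out of it. We prove it here by the method one uses to localize a commutative ring. No tensor-triangular geometry is needed beyond the following setting.

\begin{Hyp}
\label{hyp:T}%
We fix a \emph{`big' tt-category}~$\cT$. So $\cT$ is a triangulated category with coproducts and with a symmetric monoidal structure that is exact and coproduct-preserving in each variable. The compact objects are precisely the rigid ones. They form an essentially small subcategory~$\cT^c$, and no proper localizing subcategory contains them all. We assume that $\cT$ is \emph{local}: $\unit\neq0$, and $c\otimes d\neq0$ whenever $c,d\in\cT^c$ are non-zero. Objects denoted by lower-case letters are compact.
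\end{Hyp}

Section~\ref{se:intro} presents the idea, the theorem and the earlier work. The proof fills Sections~\ref{se:modules}--\ref{se:fractions}. In Section~\ref{se:compare}, which the proof does not need, we check that our functors are exactly those of~\cite{BKS19}. The only results we quote are four classical ones, stated in Appendix~\ref{app}.

%------------------------------------------------------------------------------
\section{Introduction to denominators and statement of the result}
\label{se:intro}%
%------------------------------------------------------------------------------

Our model is an exercise in commutative algebra. In a non-zero commutative ring~$\Lambda$, let $S$ be maximal among the multiplicative subsets that avoid zero. If $t\notin S$ then $st^n=0$ for some $s\in S$ and $n\ge1$. Hence every element of $S^{-1}\Lambda$ is invertible or nilpotent, and $S^{-1}\Lambda$ is local of dimension zero.

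We repeat this exercise, replacing the elements of~$\Lambda$ by the morphisms $x\to\unit$ in~$\cT^c$ and their product by the tensor product. The outcome is the following. By a \emph{$\otimes$-functor} we mean a strong symmetric monoidal functor; see Remark~\ref{rem:strict} for strictness.

\begin{Thm}[{\cite[Theorem~1.6]{BKS19}}]
\label{thm:main}%
Under Hypothesis~\ref{hyp:T}, there are a symmetric monoidal Grothendieck category~$\bA$ and a functor $\byon\colon\cT\to\bA$, $X\mapsto\bar X$, such that:
\begin{enumerate}[\rm(a)]
\item
$\bA$ is locally coherent and its tensor preserves colimits in each variable. The subcategory $\bA\fp$ of finitely presented objects contains~$\bunit$ and is closed under~$\otimes$.
\smallbreak
\item
$\byon$ is a homological $\otimes$-functor and preserves coproducts. It kills no non-zero compact object and reflects isomorphisms between compact objects.
\smallbreak
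\item
If $M\in\bA\fp$ is non-zero, then no proper Serre $\otimes$-ideal of~$\bA\fp$ and no proper localizing $\otimes$-ideal of~$\bA$ contains~$M$. The ring $\End(\bunit)$ is local of Krull dimension zero: its maximal ideal consists of nilpotent elements.
\smallbreak
\item
$\bar X$ is flat for all $X\in\cT$, and $\bar x$ is finitely presented and rigid for all $x\in\cT^c$. Each injective of~$\bA$ is isomorphic to~$\bar E$ for a pure-injective $E\in\cT$, hence is flat.
\end{enumerate}
\end{Thm}

\begin{proof}
The functor is defined in Construction~\ref{cons:main}. Part~(a) combines Propositions~\ref{prop:tensor} and~\ref{prop:coherent}. Part~(b) combines Propositions~\ref{prop:tensor} and~\ref{prop:conservative}. Part~(c) is Propositions~\ref{prop:end} and~\ref{prop:generate}. For~(d), use Proposition~\ref{prop:tensor}, Lemma~\ref{lem:fp} and Proposition~\ref{prop:injective}, and recall that $\otimes$-functors preserve rigid objects.
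\end{proof}

\stars

The proof in~\cite{BKS19} starts in the Freyd envelope of~$\cT^c$, with a Serre $\otimes$-ideal that is maximal among those containing no non-zero representable. One shows that this ideal is saturated, and then that it is maximal among all proper ones. Local coherence of the quotient comes from the localization theory of locally coherent categories~\cite{Her97,Kra97}, and its tensor from an argument with~$\mathrm{Tor}$. The claim on $\End(\bunit)$ takes a further lemma, on the objects where a morphism is $\otimes$-nilpotent. The shortest version we know is Balmer's~\cite[Lemma~3.8]{Bal20a}, which condenses the maximality steps and leaves the others in place. That is the version used in recent work such as~\cite{BKV26}. Bird and Williamson~\cite{BW23} describe the same ideals by means of definable subcategories.

We keep the idea of taking a Gabriel quotient of the module category, but we apply Zorn's Lemma in a commutative monoid. The Freyd envelope, the saturation and maximality steps, the localization theory, $\mathrm{Tor}$ and the nilpotence lemma then drop out. Conservativity holds by construction. Coherence and smallness come from two facts that are proved as for rings: every morphism to the unit becomes an epimorphism or nilpotent (Lemma~\ref{lem:alternative}), and every morphism $\bar c\to\bar d$ is a fraction (Lemma~\ref{lem:fraction}).

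\begin{Rem}
Several ingredients are borrowed. Multiplicative classes of \emph{objects} are used in \cite[Lemma~2.2]{Bal05}, \cite[Lemma~3.8]{Bal20a} and \cite[\S\,3]{BKV26}. That evaluation maps become epimorphisms, which we impose at the outset, is a lemma of~\cite[\S\,4]{BKS19}. The alternative of Lemma~\ref{lem:alternative} is implicit, as a consequence of the theory, in \cite[\S\,4]{Bal20a} and \cite[Appendix~A]{Bal20b}. Coulembier~\cite{Cou21,Cou20} builds tensor categories by declaring morphisms to the unit to be covers, and Lemma~\ref{lem:fp} is the usual argument on filtered colimits of sheaves; compare \cite[\S\,2]{Cou20}. Lemma~\ref{lem:yoneda} is \cite[Proposition~A.14]{BKS20}, and Proposition~\ref{prop:injective} follows Krause~\cite[\S\,1]{Kra00}; we include proofs of both. The construction from a maximal multiplicative set of morphisms is, to our knowledge, new.
\end{Rem}

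%------------------------------------------------------------------------------
\section{Modules and scalars}
\label{se:modules}%
%------------------------------------------------------------------------------

Let $\cA$ be the category of \emph{modules}, that is, of additive functors $(\cT^c)^{\mathrm{op}}\to\mathrm{Ab}$, equipped with Day's tensor (Theorem~\ref{thm:Day}). The functor
\[
\yon\colon\cT\to\cA,\qquad X\mapsto\hat X=\Hom_{\cT}(-,X)|_{\cT^c},
\]
is homological and preserves coproducts. An \emph{element} of a module~$M$ is a member of some $M(c)=\Hom(\hat c,M)$. Since $\hat x$ is rigid with dual~$\widehat{x^\vee}$, we have
\begin{equation}
\label{eq:shift}%
(\hat x\otimes M)(c)\cong M(c\otimes x^\vee),
\end{equation}
naturally in $c$ and~$M$. An object $F$ is called \emph{flat} if $F\otimes-$ is exact.

\begin{Lem}
\label{lem:yoneda}%
Every $\hat X$ is flat, and $\yon$ is a $\otimes$-functor.
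\end{Lem}

\begin{proof}
By~\eqref{eq:shift}, each $\hat x$ is flat. The module $\hat X$ is the colimit of the~$\hat x$ over the category of all $x\to X$, which is filtered because $\cT^c$ has finite sums and cones. So $\hat X$ is flat. The pairing $(f,g)\mapsto f\otimes g$ makes $\yon$ lax symmetric monoidal, and the structure map $\hat X\otimes\hat Y\to\widehat{X\otimes Y}$ is invertible for $X$ and $Y$ compact. By flatness, both sides are homological in each variable, and both preserve coproducts. As $\cT^c$ generates~$\cT$, the five lemma extends invertibility first to all~$X$ and then to all~$Y$.
\end{proof}

\begin{Def}
A \emph{scalar} is a morphism $s\colon x_s\to\unit$ in~$\cT^c$, considered up to isomorphism of its source. Scalars form a commutative monoid under
\[
st:=s\otimes t=s\circ(x_s\otimes t)=t\circ(s\otimes x_t)\colon\quad x_s\otimes x_t\to\unit .
\]
A \emph{multiplicative set} is a submonoid that contains no zero morphism.

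Scalars act on the elements of any module: for $m\in M(c)$ we put
\[
sm:=\hat s\otimes m=m\circ(\hat s\otimes\hat c)\ \in\ M(x_s\otimes c).
\]
This is additive in~$m$ and commutes with morphisms of modules. The elements $s(tm)$, $(st)m$ and $t(sm)$ agree up to a permutation of tensor factors.
\end{Def}

\begin{Exa}
\label{exa:ev}%
Each compact $c$ gives a scalar $\ev_c\colon c\otimes c^\vee\to\unit$. For any scalar~$s$, the product $s\cdot\ev_c$ is adjoint to $s\otimes c\colon x_s\otimes c\to c$. Thus
\begin{equation}
\label{eq:ev}%
s\cdot\ev_c=0\quad\Longleftrightarrow\quad s\otimes c=0 .
\end{equation}
In particular $\ev_c\neq0$ if $c\neq0$. Moreover $\ev_{\unit}=\id_{\unit}$ and $\ev_c\cdot\ev_d=\ev_{c\otimes d}$. Since $\cT$ is local, the $\ev_c$ with $c\neq0$ form a multiplicative set.
\end{Exa}

%------------------------------------------------------------------------------
\section{Maximal multiplicative sets}
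\label{se:max}%
%------------------------------------------------------------------------------

\begin{Cons}
\label{cons:main}%
By Example~\ref{exa:ev} and Zorn's Lemma, we can choose a \emph{maximal multiplicative set~$S$ containing $\ev_c$ for all $c\neq0$}.

Call a module \emph{torsion} if each of its elements is killed by some $s\in S$. Submodules and quotients of torsion modules are torsion. So are extensions and coproducts, because $S$ is closed under products. Thus the torsion modules form a localizing subcategory $\cL_S\subseteq\cA$. Let
\[
Q\colon\cA\longrightarrow\bA:=\cA/\cL_S
\]
be the Gabriel quotient and $R$ its fully faithful right adjoint (Theorem~\ref{thm:Gabriel}), so that $(RN)(c)=\Hom(Q\hat c,N)$. We set $\byon=Q\circ\yon$. This functor is homological and preserves coproducts, since $Q$ is exact and preserves colimits.
\end{Cons}

\begin{Prop}
\label{prop:conservative}%
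If $c\neq0$ then $\bar c\neq0$. Hence $\byon$ reflects isomorphisms in~$\cT^c$.
\end{Prop}

\begin{proof}
For $s\in S$, the scalar $s\cdot\ev_c$ lies in~$S$, so it is non-zero. By~\eqref{eq:ev}, $s$ does not kill the element $\id_c$ of~$\hat c$. For the second claim, apply the first to a cone.
\end{proof}

\begin{Prop}
\label{prop:tensor}%
The category $\bA$ has a tensor for which $Q$, and hence~$\byon$, is a $\otimes$-functor. It preserves colimits in each variable, and every $\bar X$ is flat.
\end{Prop}

\begin{proof}
Suppose that $Q$ inverts a morphism~$u$. If $P$ is a coproduct of representables, then $P\otimes-$ is exact and preserves~$\cL_S$ by~\eqref{eq:shift}, so $Q$ inverts $P\otimes u$. Any module $M$ is the cokernel of a map between two such coproducts, so $Q$ inverts $M\otimes u$ by right exactness. Therefore the tensor descends to~$\bA$ (Theorem~\ref{thm:Gabriel}).

Applying $R$ lifts any diagram in~$\bA$ to a diagram in~$\cA$, and any monomorphism to a monomorphism. As $Q$ preserves tensors, colimits and monomorphisms, the last two claims follow from their counterparts in~$\cA$.
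\end{proof}

The next lemma is the one place in the proof where we use maximality.

\begin{Lem}
\label{lem:alternative}%
Let $t$ be a scalar. If $t\in S$ then $\bar t$ is an epimorphism. If $t\notin S$ then $\overline{t^n}=0$ for some $n\ge1$.
\end{Lem}

\begin{proof}
For any element $f\colon c\to\unit$ of~$\hat\unit$, the product $tf=t\circ(x_t\otimes f)$ factors through~$t$. So $t$ kills all elements of $\Coker\hat t$, which gives the first claim. If $t\notin S$, maximality yields $s\in S$ and $n\geq1$ with $0=st^n=t^n\circ(s\otimes x_t^{\otimes n})$. The morphism $s\otimes x_t^{\otimes n}$ becomes an epimorphism in~$\bA$, by the first claim. Hence $\overline{t^n}=0$.
\end{proof}

Recall that $E\in\cT$ is \emph{pure-injective} if every morphism $i\colon E\to Z$ for which $\yon(i)$ is a monomorphism has a retraction.

\begin{Prop}
\label{prop:injective}%
Every injective $J\in\bA$ is isomorphic to~$\bar E$ with $E$ pure-injective.
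\end{Prop}

\begin{proof}
The functor $X\mapsto\Hom(\bar X,J)$ is cohomological and sends coproducts to products. So it is represented by some $E\in\cT$ (Theorem~\ref{thm:Brown}). Restricting to~$\cT^c$ gives $\hat E\cong RJ$, whence $\bar E\cong J$. Let $i\colon E\to Z$ be such that $\yon(i)$ is a monomorphism. Then so is $\byon(i)$, and injectivity of~$J$ makes $i^*\colon\Hom(Z,E)\to\Hom(E,E)$ surjective.
\end{proof}

%------------------------------------------------------------------------------
\section{Fractions, coherence and smallness}
\label{se:fractions}%
%------------------------------------------------------------------------------

We keep the notation of Construction~\ref{cons:main}.

\begin{Lem}
\label{lem:fraction}%
For every morphism $\varphi\colon\bar c\to\bar d$ there are $s\in S$ and $f\colon x_s\otimes c\to d$ with $\varphi\circ(\bar s\otimes\bar c)=\bar f$. In particular $\im\varphi=\im\bar f$.
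\end{Lem}

\begin{proof}
View $\varphi$ as an element of~$R\bar d$. The unit $\hat d\to R\bar d$, $f\mapsto\bar f$, is inverted by~$Q$, so its cokernel is torsion. This provides $s$ and~$f$. The images agree because $\bar s\otimes\bar c$ is an epimorphism.
\end{proof}

\begin{Lem}
\label{lem:fp}%
Every $\bar c$ is finitely presented.
\end{Lem}

\begin{proof}
Let $(N_i)$ be a filtered diagram in~$\bA$. We must show that
\[
u\colon M:=\colim RN_i\longrightarrow M':=R(\colim N_i)
\]
is invertible. Since $Q$ inverts~$u$, its kernel and cokernel are torsion. For $s\in S$ and any~$c$, complete $s\otimes c$ to an exact triangle $w\to x_s\otimes c\to c\to\Sigma w$. By Lemma~\ref{lem:alternative}, $\bar w\to\bar x_s\otimes\bar c\to\bar c\to0$ is exact. Hence
\[
0\longrightarrow P(c)\xrightarrow{\ s\ }P(x_s\otimes c)\longrightarrow P(w)
\]
is exact for every module $P$ of the form~$RN$, and therefore for $P=M'$ and $P=M$. In particular $S$ acts injectively on~$M$, so $\Ker u=0$. Given $m'\in M'(c)$, choose $s\in S$ with $sm'\in M(x_s\otimes c)$. This element vanishes in $M(w)\subseteq M'(w)$, so it equals $sm$ for some $m\in M(c)$. Then $m'=m$.
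\end{proof}

\begin{Prop}
\label{prop:coherent}%
The category $\bA$ is locally coherent, and $\bA\fp$ is closed under~$\otimes$. Every object of~$\bA\fp$ is isomorphic to $\im\bar g$ for a morphism $g$ in~$\cT^c$.
\end{Prop}

\begin{proof}
The objects $\bar c$ generate~$\bA$, because the $\hat c$ generate~$\cA$, and they are finitely presented. Given $\varphi\colon\bar c\to\bar d$, take $f$ as in Lemma~\ref{lem:fraction} and complete it to an exact triangle with consecutive morphisms $e,f,g$. Then
\[
\im\varphi=\im\bar f\cong\Coker\bar e
\qquad\text{and}\qquad
\Coker\varphi=\Coker\bar f\cong\im\bar g .
\]
So $\im\varphi$ is finitely presented. By Proposition~\ref{prop:criterion}, $\bA$ is locally coherent and $\bA\fp$ consists of the objects $\Coker\varphi$. By right exactness, the tensor product of two such cokernels is again one.
\end{proof}

\stars

We can now finish the exercise of Section~\ref{se:intro}.

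\begin{Prop}
\label{prop:end}%
The ring $\End(\bunit)$ is commutative and non-zero, and each of its elements is invertible or nilpotent. So it is local of Krull dimension zero.
\end{Prop}

\begin{proof}
As in any monoidal category, composition in $\End(\bunit)$ is commutative and agrees with~$\otimes$. We have $\bunit\neq0$ by Proposition~\ref{prop:conservative}. Let $\varphi\in\End(\bunit)$. Lemma~\ref{lem:fraction} gives $s\in S$ and a scalar~$t$ with $\varphi\circ\bar s=\bar t$. We apply Lemma~\ref{lem:alternative}.

If $t\notin S$, then $\varphi^n\circ\overline{s^n}=\overline{t^n}=0$ for some~$n$, and so $\varphi^n=0$.

If $t\in S$, then $\varphi$ is an epimorphism. Let $i\colon K\to\bunit$ be its kernel. The endomorphism $\varphi\otimes K$ of~$K$ is an epimorphism by right exactness. It is also zero, since $i\circ(\varphi\otimes K)=\varphi\otimes i=\varphi\circ i=0$. So $K=0$ and $\varphi$ is invertible.
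\end{proof}

\begin{Prop}
\label{prop:generate}%
Let $\cJ$ be a Serre $\otimes$-ideal of~$\bA\fp$ or of~$\bA$ that contains a non-zero object $M\in\bA\fp$. Then $\cJ$ contains~$\bunit$, so it is the whole category.
\end{Prop}

\begin{proof}
Write $M\cong\im\bar g$ with $g\colon c\to d$. Complete the adjoint $g'=(c^\vee\otimes g)\circ\coev_c$ to an exact triangle
\[
x_t\xrightarrow{\ t\ }\unit\xrightarrow{\ g'\ }c^\vee\otimes d\longrightarrow\Sigma x_t .
\]
Since $\overline{c^\vee}$ is flat, we have
\begin{equation}
\label{eq:ann}%
\Coker\bar t\ \cong\ \im\overline{g'}\ \subseteq\ \overline{c^\vee}\otimes\im\bar g ,
\end{equation}
so $\Coker\bar t\in\cJ$. For any two scalars $s$ and~$t$, the factorization $st=s\circ(x_s\otimes t)$ gives an exact sequence in~$\bA\fp$
\begin{equation}
\label{eq:product}%
\bar x_s\otimes\Coker\bar t\longrightarrow\Coker\overline{st}\longrightarrow\Coker\bar s\longrightarrow0 .
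\end{equation}
By induction, $\Coker\overline{t^n}\in\cJ$ for all~$n$. Now $\bar g\neq0$, so its adjoint $\overline{g'}$ is non-zero and $\bar t$ is not an epimorphism. By Lemma~\ref{lem:alternative}, some $\overline{t^n}$ is zero, and its cokernel is~$\bunit$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

%------------------------------------------------------------------------------
\section{Comparison with Serre tensor ideals}
\label{se:compare}%
%------------------------------------------------------------------------------

In this section only, we use the Freyd envelope~$\cA\fp$. It is the abelian category of modules $\im\hat g$ with $g$ in~$\cT^c$; this follows as in Proposition~\ref{prop:coherent}. Call a Serre $\otimes$-ideal $\cB\subset\cA\fp$ \emph{admissible} if it contains no non-zero~$\hat c$. The residue categories of~\cite{BKS19} are the quotients of~$\cA$ by the localizing subcategories generated by the maximal admissible ideals. Our proof covers every one of them.

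\begin{Prop}
The assignment $S\mapsto\cB_S:=\cL_S\cap\cA\fp$ is a bijection from the sets $S$ allowed in Construction~\ref{cons:main} onto the maximal admissible ideals. Moreover, $\cB_S$ generates $\cL_S$ as a localizing subcategory.
\end{Prop}

\begin{proof}
Each $\cB_S$ is admissible, by Propositions~\ref{prop:conservative} and~\ref{prop:tensor}. For an admissible~$\cB$, let $S(\cB)$ be the set of scalars $s$ with $\Coker\hat s\in\cB$. Since $\bunit\neq0$, Lemma~\ref{lem:alternative} gives $S(\cB_S)=S$. Hence $\cB_S\subseteq\cB_{S'}$ forces $S\subseteq S'$, and so $S=S'$. For the bijection, it remains to show that each admissible~$\cB$ lies in some~$\cB_S$.

Formulas~\eqref{eq:ann} and~\eqref{eq:product} hold in~$\cA$, with hats for bars and the same proofs. By~\eqref{eq:product}, $S(\cB)$ is a submonoid. If $s\in S(\cB)$ and $s\cdot\ev_c=0$, then \eqref{eq:ev} gives $\hat c\cong(\Coker\hat s)\otimes\hat c\in\cB$, so $c=0$. Thus the products $s\cdot\ev_c$ with $s\in S(\cB)$ and $c\neq0$ form a multiplicative set. Extend it to a maximal one,~$S$. If $\im\hat g\in\cB$, the scalar $t$ of~\eqref{eq:ann} lies in $S(\cB)\subseteq S$. Then $\bar t$ is an epimorphism, so $\overline{g'}=0$ and $\bar g=0$. This proves $\cB\subseteq\cB_S$.

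Finally, an element $\hat c\to M$ killed by $s\in S$ factors through $(\Coker\hat s)\otimes\hat c\in\cB_S$. So every torsion module is a quotient of a coproduct of objects of~$\cB_S$.
\end{proof}

An example shows how a localization can do the work of a quotient.

\begin{Exa}
Let $\cT$ be the derived category of a regular local ring $(\Lambda,\mathfrak m,k)$, so that $k$ is compact. Let $S$ consist of the scalars $s$ with $s\otimes k\neq0$. This set is multiplicative because $k$ is a field, and it contains $\ev_c$ for $c\neq0$ by Nakayama's Lemma. It is maximal, since $t\cdot\ev_k=0$ for every $t\notin S$, by~\eqref{eq:ev}. In particular, turning $\ev_k$ into an epimorphism kills every $t\in\mathfrak m\subset\End(\unit)$.
\end{Exa}

%------------------------------------------------------------------------------
\appendix
\section{Classical facts about categories}
\label{app}%
%------------------------------------------------------------------------------

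Here are the results quoted in the proof.

\begin{Thm}[Day~\cite{Day70}]
\label{thm:Day}%
Let $\cK$ be an essentially small additive symmetric monoidal category. The Grothendieck category of additive functors $\cK^{\mathrm{op}}\to\mathrm{Ab}$ inherits a symmetric monoidal structure, for which morphisms $M\otimes N\to P$ are the natural biadditive pairings $M(c)\times N(d)\to P(c\otimes d)$. This tensor preserves colimits in each variable, and the Yoneda embedding of~$\cK$ is a $\otimes$-functor.
\end{Thm}

\begin{Thm}[{Gabriel~\cite[Chapter~III]{Gab62}}]
\label{thm:Gabriel}%
Let $\cL$ be a localizing subcategory of a Grothendieck category~$\cA$, that is, a Serre subcategory closed under coproducts. Then $\cA/\cL$ is a Grothendieck category. The functor $Q\colon\cA\to\cA/\cL$ is exact, has kernel~$\cL$ and has a fully faithful right adjoint~$R$.
\end{Thm}

It follows formally that $QR\cong\id$, that $Q$ inverts the unit $\id\to RQ$, and that $Q$ is the localization at the class of morphisms it inverts \cite[I.1.3]{GZ67}. So if a symmetric monoidal structure on~$\cA$ preserves this class in each variable, then it descends to $\cA/\cL$ and makes $Q$ a $\otimes$-functor; see~\cite{Day73}.

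\smallbreak

A Grothendieck category is \emph{locally coherent} if its finitely presented objects form an abelian subcategory and every object is a filtered colimit of these. As for coherent rings, this can be tested on generators.

\begin{Prop}[{See~\cite[\S\,1]{Her97}}]
\label{prop:criterion}%
Let $\cG$ be a set of finitely presented generators of a Grothendieck category, closed under finite sums up to isomorphism. Suppose that every morphism between objects of~$\cG$ has a finitely presented image. Then the category is locally coherent, and its finitely presented objects are the cokernels of such morphisms.
\end{Prop}

Indeed, the hypothesis says that the generators are coherent objects, and coherent objects are closed under kernels and cokernels.

\begin{Thm}[{Brown representability~\cite[Theorem~3.1]{Nee96}}]
\label{thm:Brown}%
If $\cT$ is a compactly generated triangulated category, then every cohomological functor $\cT^{\mathrm{op}}\to\mathrm{Ab}$ that sends coproducts to products is representable.
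\end{Thm}

\begin{Rem}
\label{rem:strict}%
In~\cite{BKS19} the functor $\byon$ is called `strict monoidal'. Literal strictness can be arranged as follows. Adjoin to~$\bA$ a new copy $[X]$ of~$\bar X$ for each $X\in\cT$. Transport the tensor along the structure isomorphisms of~$\byon$, so that $[X]\otimes[Y]=[X\otimes Y]$ and the unit is~$[\unit]$. The new category is $\otimes$-equivalent to~$\bA$, and $X\mapsto[X]$ is strict.
\end{Rem}

\end{document}
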